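\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfB}{\mathsf B}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Formal connections and relative cohomology]
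{Formal Gauss-Manin connections for arrangements\\ and relative cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S22, 14D05, 52C35, 55N25}
\keywords{hyperplane arrangement, Aomoto complex, Gauss-Manin connection}

\begin{abstract}
We give a short proof, for every arrangement and every rank one local
system, of the theorem of Cohen and Orlik that a formal connection in the
Aomoto complex determines the Gauss-Manin connection. The formal connection
is found by differentiating an integral over a relative cycle in barycentric
coordinates. The original statement needs three corrections, and we show by
example that each is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A=\{H_1,\dots,H_n\}$ be an essential arrangement in $\C^\ell$ of
combinatorial type $\cT$, and write $\sfM$ for its complement. Weights
$\bl\in\C^n$ give a rank one local system $\LL$ on $\sfM$, with monodromy
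$\exp(-2\pi\ii\lambda_j)$ about $H_j$. As $\A$ moves in a smooth component
$\sfB(\cT)$ of its moduli space, the groups $H^q(\sfM;\LL)$ form a flat
bundle. Its Gauss-Manin connection governs hypergeometric integrals
\cite{AK,OT2}, among them solutions of the Knizhnik-Zamolodchikov equations
\cite{SV1}. The type $\cT$ \emph{covers} $\cT'$ if $\sfB(\cT')$ has
codimension one in the closure of $\sfB(\cT)$. The problem is to find a
connection endomorphism $\Omega^q_\LL(\cT',\cT)$ along this divisor.

For weights that are nonresonant in the sense of \cite{ESV,STV}, the problem
was treated by Aomoto and Kita \cite{AK} in general position, by Terao
\cite{T} for further types, and by Cohen and Orlik \cite{CO2} for all types.
In \cite{CO3}, Cohen and Orlik defined an endomorphism $\omega(\cT',\cT)$ of
the Aomoto complex, the formal connection. Their main theorem says that its
specialization at $\bl$ determines $\Omega^q_\LL(\cT',\cT)$ in the resonant
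case as well. Their argument uses a classification of degenerations and a
case analysis to show that the Orlik-Solomon ideal is preserved. It then
quotes \cite{AK,CO2} for nonresonant weights and ends with an appeal to
continuity. The later papers \cite{CO4,CO5} rely on this argument, and we
know of no other.

We compute the connection directly. Section \ref{sec:complexes} recalls
Cohen's complex $K^q=H^q(\sfM^q,\sfM^{q-1};\LL)$, where $\sfM^q$ is a generic
$q$-dimensional section of $\sfM$. A holomorphic $q$-form vanishes on
$\sfM^{q-1}$, so integration maps the Orlik-Solomon space $A^q$ to $K^q$.
Section \ref{sec:deg} describes a degeneration by linear forms $f_j$ depending
on a parameter $t$. In Section \ref{sec:formal}, we show that the formal
connection is
\[
a\longmapsto\sum_j y_j\sum_{X\not\subset H_j}
\ord_{t=0}f_j(p_X)\cdot\p(e_ja_X),
\]
where $a_X$ is the Brieskorn component of $a$ at the edge $X$, and $p_X$ is
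the point where $X$ meets the generic subspace. Ideal invariance is visible
in this formula. In Section \ref{sec:GM}, the same formula results from one
differentiation under the integral sign, for all weights at once.

The theorem of \cite{CO3} is false as literally stated, so we cannot prove it
word for word. The examples of Section \ref{sec:ex} force three corrections.
\begin{enumerate}
\item[(a)] Multiplicities must be orders of vanishing, as in \cite{CO2} and
in the introduction of \cite{CO3}. Definition 5.1 of \cite{CO3} uses coranks,
and the two notions are asserted there to agree. Whenever they do, our
$\omega(\cT',\cT)$ is that of \cite{CO3}. In general, coranks do not give an
endomorphism of the Aomoto complex of $\cT$.
\item[(b)] A connection endomorphism must mean the residue at a logarithmic
pole, as in \cite{AK,T} and \cite[\S4]{CO3}. In \cite[\S3]{CO3} it is also
required to be a logarithm of the monodromy. That can fail when two
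eigenvalues differ by a nonzero integer.
\item[(c)] The weights chosen to represent $\LL$ must avoid a set of
codimension at least two. This excludes no local system.
\end{enumerate}
Let $\phi^q:K^q\twoheadrightarrow H^q(\sfM;\LL)$ be the natural projection on
cocycles, extended linearly to $K^q$ in any way. The result is the following.

\begin{theo}
Suppose $\cT$ covers $\cT'$. There is an analytic set $\Sigma\subset\C^n$ of
codimension at least two such that every rank one local system on $\sfM$ has
weights outside $\Sigma$, and such that the following hold for $0\le q\le\ell$
and for the local system $\LL$ with weights $\bl$.
\begin{enumerate}
\item If $\bl\notin\Sigma$, or if $\bl$ is $\cT$-nonresonant, there is an
isomorphism $\tau^q:A^q\to K^q$ for which the equation
\begin{equation}\label{eq:main}
\phi^q\circ\tau^q\circ\omega^q_\bl(\cT',\cT)
=\Omega^q_\LL(\cT',\cT)\circ\phi^q\circ\tau^q
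\end{equation}
determines a Gauss-Manin connection endomorphism $\Omega^q_\LL(\cT',\cT)$.
\item For every $\bl$, the same is true with $\omega^q_\bl(\cT',\cT)$ replaced
by a suitable limit of its conjugates.
\item If no two eigenvalues of $\omega^q_\bl(\cT',\cT)$ differ by a nonzero
integer, then in (1) and (2) one can arrange that
$\exp(-2\pi\ii\,\Omega^q_\LL(\cT',\cT))$ is the monodromy about $\sfB(\cT')$.
\end{enumerate}
\end{theo}

The proof uses no result of \cite{CO1,CO2,CO3,CO4}, but several ideas have
earlier sources. Flat bundles with fiber $K^q$ appear in \cite{CO1}.
Differentiating integrals of logarithmic forms is Aomoto's method, see
\cite{AK}. For real arrangements, Yoshinaga \cite{Y} compares the Aomoto
complex with the complex of a generic flag. For discriminantal arrangements,
Schechtman and Varchenko \cite{SV2} study the connection on the level of
complexes, and Hiroe \cite{H} constructs, without any nonresonance
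hypothesis, a horizontal map from Aomoto cohomology to local system
cohomology. Lemma \ref{lem:res}(2) is a form of Levelt's normal form \cite{L}.

\section{Cohomology Complexes}\label{sec:complexes}

Add the hyperplane at infinity $H_{n+1}$ to $\A$, and choose linear forms
$f_1,\dots,f_{n+1}$ on $\C^{\ell+1}$ defining the resulting arrangement in
$\CP^\ell$. Edges and dependent sets always refer to this projective
arrangement. Put $\lambda_{n+1}=-\sum_{j=1}^n\lambda_j$ and
$\Phi=\prod_{j=1}^{n+1}f_j^{\lambda_j}$. The branches of $\Phi^{-1}$ span
$\LL$, and those of $\Phi$ span its dual $\LL^\vee$.

We recall some standard facts, see \cite[Chs.~3, 5]{OT1}. Let $E$ be the
exterior algebra on $e_1,\dots,e_{n+1}$, with the derivation $\p$ given by
$\p e_j=1$. Let $\hat A$ be its quotient by the ideal generated by $e_S$ and
$\p e_S$ for all dependent $S$. For $q\le\ell$ there is the Brieskorn
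decomposition
\[
\hat A^q=\bigoplus_X\hat A_X,\qquad a=\sum_Xa_X.
\]
Here $X$ runs over the edges of codimension $q$, and $\hat A_X$ is spanned by
the $e_U$ for which $U$ is an independent $q$-tuple with intersection $X$. The
Orlik-Solomon algebra $A=A(\cT)$ of $\A$ is the subalgebra $\p\hat A=\ker\p$,
generated by the elements $a_j=e_j-e_{n+1}$. Setting $e_j=d\log f_j$ realizes
it by forms on $\sfM$ and gives $A\simeq H^\bullet(\sfM;\C)$. For the general
position type $\cG$, the algebra $A(\cG)$ is $\p E$ truncated above degree
$\ell$. The Orlik-Solomon ideal $I(\cT)$ is the kernel of $A(\cG)\to A(\cT)$.

Given a tuple $B=(i_1,\dots,i_{q+1})$, write $[B]=\p e_B$. Let $B_k$ be
obtained by deleting $i_k$, and $B_k^j$ by replacing $i_k$ with $j$. The $[B]$
with $B$ independent span $A^q$. For every $j$ and every $a\in\ker\p$, we have
\begin{equation}\label{eq:cone}
a=\p(e_ja),\qquad\text{and in particular}\qquad [B]=\sum_k[B_k^j].
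\end{equation}

Let $\FF^0\subset\dots\subset\FF^\ell=\CP^\ell$ be a flag transverse to all
edges, and put $\sfM^q=\sfM\cap\FF^q$ and $\sfM^{-1}=\emptyset$. We use the
Lefschetz theorem in the following form \cite{DP,R2}: up to homotopy, $\sfM^q$
is obtained from $\sfM^{q-1}$ by attaching $\dim A^q$ cells of dimension $q$.
Thus the groups $K^q=H^q(\sfM^q,\sfM^{q-1};\LL)$ form a cellular cochain
complex computing $H^\bullet(\sfM;\LL)$, first obtained in \cite{C}. Moreover,
$\dim K^q=\dim A^q$, and $H^q(\sfM;\LL)$ injects into $H^q(\sfM^q;\LL)$.

For $a\in A^q$, the form $\Phi a$ is closed on $\sfM^q$ and zero on
$\sfM^{q-1}$, in both cases for reasons of dimension. So we may define
\[
\iota^q_\bl:A^q\to K^q=H_q(\sfM^q,\sfM^{q-1};\LL^\vee)^*,\qquad
\langle\iota^q_\bl(a),\sigma\rangle=\int_\sigma\Phi\,a.
\]
Take the cells to be smooth, and fix branches of the $\log(f_j/f_{n+1})$ on
each of them. This gives a basis of $K^q$ for all $\bl$ simultaneously.

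\begin{lem}\label{lem:det}
The function $\det\iota^q_\bl$ is entire in $\bl$ and nonzero at $\bl=0$.
\end{lem}
\begin{proof}
The matrix entries are integrals of $\Phi a$ over compact cells, so they are
entire. At $\bl=0$, the composite $A^q\to K^q\to H^q(\sfM^q;\C)$ is the
restriction map from $H^q(\sfM;\C)$, which is injective.
\end{proof}

\section{Degenerations}\label{sec:deg}

Suppose $\cT$ covers $\cT'$. A simple loop about a generic point of
$\sfB(\cT')$ bounds a holomorphic disc $\DD$, transverse to this divisor in
the normalization of the closure of $\sfB(\cT)$. So we have nonzero linear
forms $f_j$, depending holomorphically on $t\in\DD$, which define an
arrangement of type $\cT$ for $t\in\DD^*=\DD\setminus\{0\}$ and of type $\cT'$
for $t=0$. Nothing else about the covering relation will be used. We take $\A$
to be the member of this family over a base point of $\DD^*$. The function
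$\Phi$ extends $\LL$ to the whole family over $\DD^*$. Rescaling the $f_j$ by
units on $\DD$ does not change this extension.

\begin{definition}
If $S\subset\{1,\dots,n+1\}$ is independent in $\cT$, its \emph{multiplicity}
$\nu_S$ is the order of vanishing of $\bigwedge_{j\in S}f_j$ at $t=0$. If $S$
is dependent in $\cT$, put $\nu_S=0$.
\end{definition}

\begin{rem}
We have $\nu_S>0$ exactly when $S$ is dependent in $\cT'$ but not in $\cT$.
Let $t^{c_1},t^{c_2},\dots$ be the elementary divisors of the matrix with rows
$f_j$, $j\in S$, for such an $S$. Then $\nu_S=\sum c_i$, while the corank
$m_S(\cT')$ used in \cite{CO3} counts the positive $c_i$. So the two agree if
and only if this matrix has a right inverse with at most a simple pole. This
property passes to subsets. Hence agreement for $|S|=\ell+1$, which is what
\cite[\S5]{CO3} asserts, implies agreement for sets of all sizes.
\end{rem}

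Choose coordinates $z_0,\dots,z_\ell$ on $\C^{\ell+1}$, independent of $t$.
Let $\Delta_S$ be the minor formed from the first $|S|$ coefficients of the
$f_j$, $j\in S$. For independent $S$, the leading Taylor coefficient of
$\bigwedge_{j\in S}f_j$ is a nonzero alternating form. So for generic
coordinates we have $\ord\Delta_S=\nu_S$ for all independent $S$, where $\ord$
is the order at $t=0$. Shrink $\DD$ until the $H_j$ together with the
coordinate hyperplanes have constant type over $\DD^*$. Then these $\Delta_S$
have no zeros on $\DD^*$, so the flag
\[
\FF^q=\{z_{q+1}=\dots=z_\ell=0\}
\]
is transverse to all edges for every $t\neq0$. By Thom's isotopy lemma,
applied as in \cite{R1}, the filtered spaces $\sfM^\bullet_t$ form a locally
trivial family over $\DD^*$. We obtain a complex of flat bundles $\mathbf K^q$
with fibers $K^q$. Its cohomology bundles $\mathbf H^q$, with fibers
$H^q(\sfM;\LL)$, carry the Gauss-Manin connection.

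An edge $X$ of codimension $q$ meets $\FF^q$ in one point, which is not in
$\FF^{q-1}$. Represent it by the vector $p_X=p_X(t)$ with $z_q=1$, and put
$d_j(X)=\ord f_j(p_X)$. If $U$ is an independent $q$-tuple with intersection
$X$, Cramer's rule gives $f_j(p_X)=\pm\Delta_{U\cup j}/\Delta_U$ for
$j\notin U$. Thus $d_j(X)=\infty$ if $X\subset H_j$, and
\begin{equation}\label{eq:d}
d_j(X)=\nu_{U\cup j}-\nu_U\qquad\text{if }X\not\subset H_j.
\end{equation}
The \emph{vertices} $p_1,\dots,p_{q+1}$ of an independent $(q+1)$-tuple $B$
are the vectors $p_X$ belonging to the intersections of $B_1,\dots,B_{q+1}$.
Writing a point of $\FF^q$ as $\sum x_kp_k$ defines its \emph{barycentric
coordinates}. In these coordinates,
\begin{equation}\label{eq:bary}
z_q=\sum_kx_k,\qquad f_j=\sum_kf_j(p_k)\,x_k,\qquad
f_{i_k}=f_{i_k}(p_k)\,x_k.
\end{equation}

\begin{definition}
Let $\mathbf V$ be a flat bundle over $\DD^*$ with fiber $V$. An endomorphism
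$\Omega$ of $V$ is a \emph{connection endomorphism} if, in some holomorphic
frame, the connection is $d+\Theta(t)\,dt/t$, where $\Theta$ is holomorphic on
$\DD$ and $\Theta(0)$ is the matrix of $\Omega$ in some basis of $V$.
\end{definition}

Let $\Psi$ be the monodromy of $\mathbf V$. Any $\Omega$ with
$\Psi=\exp(-2\pi\ii\,\Omega)$ is a connection endomorphism. Conversely, for a
connection endomorphism $\Omega$, the theory of regular singular points
\cite[II.1, II.5]{D} shows that flat sections have moderate growth in the
given frame, and that
\begin{equation}\label{eq:fuchs}
\begin{gathered}
\Psi\text{ is conjugate to }\exp(-2\pi\ii\,\Omega)\\
\text{if no two eigenvalues of $\Omega$ differ by a nonzero integer.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:res}
\ 
\begin{enumerate}
\item Let $\Omega$ be a connection endomorphism of $\mathbf V$. Every flat
subquotient of $\mathbf V$, with fiber $V'$, has a connection endomorphism
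$\Omega'$ such that $\xi\Omega=\Omega'\xi$ for some surjection $\xi:V\to V'$.
\item Suppose $\Psi$ is block upper triangular with diagonal blocks
$\exp(-2\pi\ii\,\Omega_k)$, where $\Omega_k$ has the single eigenvalue
$\mu_k$. If the $\mu_k$ are distinct and their real parts are nondecreasing,
then $\bigoplus_k\Omega_k$ is a connection endomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a flat subbundle. The wedge product of a basis of its flat sections
is a power of $t$ times a single-valued vector of moderate growth, which is
therefore meromorphic. So the subbundle extends holomorphically over $0$, and
by continuity its fiber there is $\Theta(0)$-invariant. Hence the subbundle
and the quotient have connection endomorphisms which are a restriction and a
quotient of $\Omega$. Since every matrix is conjugate to its transpose, a
restriction of $\Omega$ is also isomorphic to a quotient of $\Omega$.

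(2) By treating each generalized eigenspace of $\Psi$ separately, we may
assume that $\mu_l-\mu_k$ is a positive integer for $k<l$. Let $\mu$ be the
diagonal matrix with scalar blocks $\mu_k$, so that $\exp(-2\pi\ii\mu)$ is
scalar. Then $\Psi=\exp(-2\pi\ii\mu)\exp(-2\pi\ii N)$, where $N$ is nilpotent
and block upper triangular, with diagonal blocks $\Omega_k-\mu_k$. The matrix
$Y=t^{-\mu}t^{-N}$ has monodromy $\Psi$ and satisfies $tY'+\Theta Y=0$, where
$\Theta=\mu+t^{-\mu}Nt^{\mu}$. For $k<l$, the $(k,l)$ block of $\Theta$ is
$t^{\mu_l-\mu_k}N_{kl}$. So $\Theta$ is holomorphic and
$\Theta(0)=\bigoplus_k\Omega_k$.
\end{proof}

\section{Formal Connections}\label{sec:formal}

Let $R=\C[y_1,\dots,y_n]$ and $y_{n+1}=-\sum_{j=1}^ny_j$. The Aomoto complex
is $R\otimes A$, with differential given by multiplication by
$a_\by=\sum_{j=1}^ny_ja_j=\sum_{j=1}^{n+1}y_je_j$. This operator anticommutes
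with $\p$.

\begin{definition}
Let $\pi_S$ be the coordinate projection of $E$ onto $\C e_S$, and let
$h_S=\p\pi_S$. Define endomorphisms of $R\otimes\p E$, and hence of its
truncation $R\otimes A(\cG)$, by
\[
\tilde\omega_S=h_Sa_\by+a_\by h_S,\qquad
\tilde\omega(\cT',\cT)=\sum_S\nu_S\,\tilde\omega_S.
\]
\end{definition}

These are cochain maps because $a_\by^2=0$. The $\tilde\omega_S$ are the maps
defined case by case in \cite[Def.~4.1]{CO3}. Indeed, for a tuple $T$ in
$\{1,\dots,n\}$ we have $a_T=e_T-e_{n+1}\p e_T=\p(e_{n+1}e_T)$. So $h_S(a_T)$
is $\p e_T$ if $S=T$ as sets, is $(-1)^ka_{T_k}$ if $S=T_k\cup\{n+1\}$, and is
zero otherwise. Substituting these values in $h_Sa_\by+a_\by h_S$ gives the
cases listed there, where $\p e_T$ is written $\p a_T$.

\begin{thm}\label{thm:ideal}
The map $\tilde\omega(\cT',\cT)$ preserves $R\otimes I(\cT)$. The induced
endomorphism of the Aomoto complex of type $\cT$ is
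\[
\omega(\cT',\cT)=\sum_{j=1}^{n+1}y_jD_j,\qquad\text{where}\qquad
D_j(a)=\sum_{X\not\subset H_j}d_j(X)\,\p(e_ja_X).
\]
\end{thm}
\begin{proof}
Put $\nu=\sum_S\nu_S\pi_S$. Then
$\tilde\omega(\cT',\cT)=\sum_jy_j\,\p(\nu e_j-e_j\nu)$, and
\[
(\nu e_j-e_j\nu)(e_U)=(\nu_{U\cup j}-\nu_U)\,e_je_U.
\]
The right side vanishes in $\hat A$ unless $U$ is independent with
intersection $X\not\subset H_j$. In that case it is $d_j(X)e_je_U$, by
\eqref{eq:d}. So in degrees at most $\ell$, the operator $\nu e_j-e_j\nu$
descends to the map $a\mapsto\sum_{X\not\subset H_j}d_j(X)e_ja_X$ on $\hat A$.
\end{proof}

Write $\omega^q_\bl=\omega^q_\bl(\cT',\cT)$ for the specialization
$\sum\lambda_jD_j$ on $A^q$. The next result serves only to control the
exceptional set $\Sigma$. For earlier statements on eigenvalues and
diagonalizability, see \cite{CO1,CO4}.

\begin{prop}\label{prop:diag}
The map $\omega^q_\bl$ is diagonalizable for all $\bl$ outside a finite union
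of linear hyperplanes in $\C^n$.
\end{prop}
\begin{proof}
For $m\in\Z$, let
\[
P_j^m=\{a\in A^q\mid a_X=0\text{ whenever }d_j(X)<m\}.
\]
This is $A^q$ for $m\ll0$, and it is zero for $m\gg0$ by \eqref{eq:cone}.
Since $\p(e_ja_X)=a_X-e_j\p a_X$, we have $(D_ja)_X=d_j(X)a_X$ for
$X\not\subset H_j$. Hence $(D_j-m)P_j^m\subset P_j^{m+1}$.

We claim that every $D_h$ preserves $P_j^m$. By \eqref{eq:cone}, this space is
spanned by the $[B]$, with $B$ independent, all of whose vertices satisfy
$\ord f_j(p_k)\ge m$. For such a $B$, let $c_k=\ord f_h(p_k)$ if this is
finite, and $c_k=0$ otherwise. Then
\[
D_h[B]=\sum_kc_k[B_k^h]
=\sum_k\pm c_k\,e_{B_k}+\sum_{k<l}\pm(c_k-c_l)\,e_he_{B_{kl}},
\]
where $B_{kl}$ omits both $i_k$ and $i_l$. If $c_k\ne c_l$, then $f_h(p_k)$
and $f_h(p_l)$ have different orders. The intersection $X$ of $(h,B_{kl})$
then has
\[
p_X=\frac{f_h(p_l)\,p_k-f_h(p_k)\,p_l}{f_h(p_l)-f_h(p_k)},
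\]
and the coefficients of $p_k$ and $p_l$ are holomorphic at $0$. So
$d_j(X)\ge m$, which proves the claim.

Filter $A^q$ by $P_1^\bullet$, then filter each graded piece by $P_2^\bullet$,
and so on. The resulting pieces are indexed by $w\in\Z^{n+1}$, and $D_j$ acts
on the piece $w$ as the scalar $w_j$. Let $W$ be the finite set indexing the
nonzero pieces. If $c\in\C^{n+1}$ and the numbers $w\cdot c$, $w\in W$, are
distinct, then $\sum c_jD_j$ is diagonalizable with these eigenvalues. Since
weights satisfy $\sum_{j=1}^{n+1}\lambda_j=0$, it remains to show that no two
elements of $W$ differ by a nonzero multiple of $(1,\dots,1)$.

Fix one such $c$, and let $Q_w$, $w\in W$, be the eigenspaces. The composition
factors of $P_j^m$ under the $D_h$ have $w_j\ge m$, and those of $A^q/P_j^m$
have $w_j<m$. Therefore $P_j^m=\bigoplus_{w_j\ge m}Q_w$. Given $w'\in W$,
choose $a\in Q_{w'}$ and $X$ with $a_X\ne0$. Then $\ord f_j(p_X)\ge w'_j$ for
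all $j$. For any independent $B$, the barycentric coordinates
$f_{i_k}(p_X)/f_{i_k}(p_k)$ of $p_X$ sum to $1$, so one of them has order at
most $0$. For the corresponding $j=i_k$ we get $\ord f_j(p_k)\ge w'_j$. The
other vertices of $B$ lie on $H_j$, so $[B]\in P_j^{w'_j}$. Thus
$A^q=\sum_jP_j^{w'_j}$, and every $w\in W$ has $w_j\ge w'_j$ for some $j$. In
particular, $w'-w$ is never a positive multiple of $(1,\dots,1)$.
\end{proof}

\section{Gauss-Manin Connections}\label{sec:GM}

Replace the orders in Theorem \ref{thm:ideal} by logarithmic derivatives, and
define
\[
\Theta_\bl(t)\,a=\sum_{j=1}^{n+1}\lambda_j\sum_{X\not\subset H_j}
\Bigl(t\frac{d}{dt}\log f_j(p_X)\Bigr)\,\p(e_ja_X),\qquad a\in A^q.
\]
Then $\Theta_\bl$ is holomorphic on $\DD$, and $\Theta_\bl(0)=\omega^q_\bl$.

\begin{thm}\label{thm:flat}
Give the trivial bundle $\DD^*\times A^q$ the connection
$d+\Theta_\bl(t)\,dt/t$. For all weights $\bl$, the map
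$\iota^q_\bl:\DD^*\times A^q\to\mathbf K^q$ is horizontal.
\end{thm}
\begin{proof}
Let $B$ be an independent $(q+1)$-tuple, and use its barycentric coordinates
on $\FF^q$. By \eqref{eq:bary}, neither the hyperplane
$\FF^{q-1}=\{\sum x_k=0\}$ nor the form
$[B]=\bigwedge_{k>1}d\log(x_k/x_1)$ depends on $t$. Also
\[
[B_k^j]=\frac{f_j(p_k)\,x_k}{f_j}\,[B]\qquad\text{on }\sfM^q_t.
\]
Indeed, by \eqref{eq:bary} the forms $e_{B_k^j}$ and $e_B$ satisfy this
relation on the cone over $\FF^q$, and $\p$ is contraction with the Euler
vector field.

A twisted relative cycle $\sigma$ of $(\sfM^q_t,\sfM^{q-1}_t)$ is compact. If
we hold it fixed in the coordinates $x_k$, it remains a relative cycle for
nearby $t$, and so defines a flat local section of the dual of $\mathbf K^q$.
In the integral $\int_\sigma\Phi\,[B]$, only $\Phi$ now depends on $t$. Hence
\begin{align*}
t\frac{d}{dt}\int_\sigma\Phi\,[B]
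&=\int_\sigma\Phi\sum_{j,k}\lambda_j
\Bigl(t\frac{d}{dt}f_j(p_k)\Bigr)\frac{x_k}{f_j}\,[B]\\
&=\int_\sigma\Phi\sum_{j,k}\lambda_j
\Bigl(t\frac{d}{dt}\log f_j(p_k)\Bigr)[B_k^j]
=\int_\sigma\Phi\;\Theta_\bl(t)[B],
\end{align*}
where terms with $f_j(p_k)\equiv0$ are omitted. The $[B]$ span $A^q$, so this
proves the theorem.
\end{proof}

If $\iota^q_\bl$ is invertible, it therefore carries $\omega^q_\bl$ to a
connection endomorphism of $\mathbf K^q$. The remaining weights are reached
along lines through the origin.

\begin{prop}\label{prop:limit}
For every $\bl$, the bundle $\mathbf K^q$ has a connection endomorphism whose
matrix is a limit of conjugates of a matrix of $\omega^q_\bl$.
\end{prop}
\begin{proof}
Let $\psi(\bl)$ be the monodromy matrix of $\mathbf K^q$ in the basis given by
the cells. It is continuous in $\bl$. In fact its entries are Laurent
polynomials in the $\exp(2\pi\ii\lambda_j)$, because the monodromy acts on the
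relative homology of the $\Z^n$-cover defined by the $\log(f_j/f_{n+1})$, and
the lifted cells are a basis of that homology over the group ring.

Write the Jordan form of $\omega^q_\bl$ as $J=\bigoplus_kJ_k$, where $J_k$ has
the single eigenvalue $\mu_k$, and the $\mu_k$ are distinct with nondecreasing
real parts. By Lemma \ref{lem:det}, the zeros of
$s\mapsto\det\iota^q_{s\bl}$ are isolated. Let $s\to1$ along a sequence that
avoids these zeros and satisfies $s(\mu_k-\mu_l)\notin\Z$ for $k\ne l$. Since
$\omega^q_{s\bl}=s\,\omega^q_\bl$, Theorem \ref{thm:flat} and \eqref{eq:fuchs}
give
\[
\psi(s\bl)=g_s\exp(-2\pi\ii sJ)\,g_s^{-1}
\]
for some $g_s$. Write $g_s=u_sr_s$ with $u_s$ unitary and $r_s$ upper
triangular, and pass to a subsequence on which $u_s\to u$. Then
$u^{-1}\psi(\bl)u$ is block upper triangular. Its $k$-th diagonal block is the
limit of $\exp(-2\pi\ii sJ_{k,s})$, where $J_{k,s}$ is conjugate to $J_k$. The
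logarithm is a polynomial on unipotent matrices, so $J_{k,s}$ converges to a
matrix $\Omega_k$ with single eigenvalue $\mu_k$. Now apply Lemma
\ref{lem:res}(2).
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $Z$ be the union over $q$ of the hyperplanes in Proposition
\ref{prop:diag}, and put
\[
\Sigma=\Bigl\{\bl\in Z\Bigm|\prod_q\det\iota^q_\bl=0\Bigr\}.
\]
Each of these hyperplanes contains $0$, so $\Sigma$ has codimension at least
two by Lemma \ref{lem:det}. No coset $\bl+\Z^n$ lies in finitely many
hyperplanes, so every rank one local system has weights outside $\Sigma$.

By Proposition \ref{prop:limit}, some isomorphism $A^q\to K^q$ carries a limit
$\bar\omega$ of conjugates of $\omega^q_\bl$ to a connection endomorphism of
$\mathbf K^q$. If $\bl\notin\Sigma$, we may take $\bar\omega=\omega^q_\bl$.
Indeed, either $\iota^q_\bl$ is invertible and Theorem \ref{thm:flat} applies,
or $\omega^q_\bl$ is diagonalizable and its conjugacy class is closed. Since
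$\mathbf H^q$ is a flat subquotient of $\mathbf K^q$, Lemma \ref{lem:res}(1)
gives a connection endomorphism $\Omega$ of $\mathbf H^q$ and a surjection
\[
\xi:A^q\to H^q(\sfM;\LL)\qquad\text{with}\qquad\xi\bar\omega=\Omega\xi.
\]

If $\bl$ is $\cT$-nonresonant, every class in $H^q(\sfM;\LL)$ is represented
by a form in $A^q$, by \cite{ESV,STV}. So $H^q(\sfM;\LL)$ lies in the image of
$A^q\to K^q\to H^q(\sfM^q;\LL)$. By Theorem \ref{thm:flat}, $\mathbf H^q$ is
then a flat subquotient of $\DD^*\times A^q$ itself, and Lemma
\ref{lem:res}(1) gives $\xi$ and $\Omega$ with $\bar\omega=\omega^q_\bl$.

In each case, $\xi$ and $\phi^q$ are surjections from spaces of equal
dimension, so $\xi=\phi^q\tau^q$ for an isomorphism $\tau^q$. This proves (1)
and (2). The eigenvalues of $\Omega$ are among those of $\omega^q_\bl$. Under
the hypothesis of (3), the monodromy is therefore
$\exp(-2\pi\ii\,g\Omega g^{-1})$ for some $g$, by \eqref{eq:fuchs}. Replace
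$\Omega$ by $g\Omega g^{-1}$ and $\xi$ by $g\xi$.
\end{proof}

\begin{rem}
Since $\Theta_\bl$ is linear in $\bl$, the monodromy of $d+\Theta_\bl\,dt/t$ is
\[
1-\oint\Theta_\bl\,\frac{dt}{t}+O(|\bl|^2)
=1-2\pi\ii\,\omega^q_\bl+O(|\bl|^2).
\]
By Theorem \ref{thm:flat}, $\iota^q_0$ thus identifies $\omega(\cT',\cT)$ with
the linearization of the monodromy of $\mathbf K^q$. The combinatorial
Gauss-Manin connection of \cite{CO1} on $H^q(A^\bullet,a_\bl)$ is induced by
that linearization. So the companion statement \cite[Thm.~7.1(1)]{CO3} also
follows, for all weights, with the multiplicities $\nu_S$.
\end{rem}

\section{Examples}\label{sec:ex}

These examples account for corrections (a), (b) and (c), in that order.

\subsection{Multiplicities}
Let $H_1,\dots,H_7$ be the lines in $\C^2$ defined by
\[
u,\quad v,\quad u-v,\quad v-1,\quad u-tv,\quad u-t,\quad v-t,
\]
with $H_8$ at infinity. For $t\ne0,1$ they have a constant type $\cT$, with
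multiple points $1235$, $2478$, $168$, $367$ and $456$. Let $\cT'$ be the type
at $t=0$. Consider any arrangement which has all the dependencies of $\cT$ and
all the independencies of $\cT'$. Affine coordinates can be chosen uniquely so
that its first four lines are as displayed. The incidences $125$, then $168$
and $456$, then $278$ and $367$, force the other three lines to be as
displayed for some $t$. Also $t\ne1$, since $346$ is independent in $\cT'$.
Hence no realizable type lies strictly between $\cT$ and $\cT'$, and
$\sfB(\cT')$ is a divisor with transverse coordinate $t$.

Here $\nu_{157}=2$, but the corank of $157$ in $\cT'$ is $1$. The sets $15$,
$127$, $158$ and $257$ also have corank $1$, while $12$, $25$, $128$ and $258$
have corank $0$. Form $\tilde\omega(\cT',\cT)$ with coranks in place of the
$\nu_S$, and apply it to $[125]\in I(\cT)$. By the first formula in the proof
of Theorem \ref{thm:ideal}, the term in $y_8$ vanishes, and the coefficient of
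$y_7$ is
\[
[725]+[127]=[125]-[175].
\]
Since $157$ is independent in $\cT$, this element is not in $I(\cT)$. So with
coranks the ideal is not preserved, contrary to \cite[Thm.~6.1]{CO3}. With
$\nu_{157}=2$, the coefficient is $[125]$.

\subsection{Residues and logarithms}
Take the points in $\C$ defined by $u$, $u-t$ and $u-1$. Then
$\omega(\cT',\cT)=\tilde\omega_{12}$ is given in degree one by
\begin{equation}\label{eq:twelve}
a_1\mapsto y_2(a_1-a_2),\qquad a_2\mapsto y_1(a_2-a_1),\qquad a_3\mapsto0.
\end{equation}
For the nonresonant weights $\bl=(\frac12,\frac12,\frac12)$, the map
$\omega^1_\bl$ is idempotent. So any $\Omega$ satisfying \eqref{eq:main} has
$\exp(-2\pi\ii\,\Omega)=1$. But $H^1(\sfM;\LL)$ is the first cohomology of the
Legendre curve $v^2=u(u-t)(u-1)$, whose monodromy about $t=0$ is a nontrivial
unipotent. Thus $\Omega$ is a residue of the connection but not a logarithm of
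the monodromy.

\subsection{Exceptional weights}
Take only the points defined by $u$ and $u-t$, with $\bl=(1,-1)$. By
\eqref{eq:twelve}, $\omega^1_\bl$ is nilpotent and nonzero. The function
$\Phi=u/(u-t)$ is single-valued, so $K^1=H^1(\sfM;\LL)\simeq H^1(\sfM;\C)$ and
the monodromy is trivial. Equation \eqref{eq:main} would make $\Omega$
nilpotent and nonzero, which contradicts \eqref{eq:fuchs}. So $\Sigma$ cannot
be omitted. Part (2) of the Theorem holds here with $\bar\omega=0$, and part
(1) holds for the weights $(0,0)$, which define the same local system.

\end{document}
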